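# Short proofs of the clique decomposition and clique cover theorems for large graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang proved, for large graphs and with all equality cases, Erdős's conjecture on weighted clique decompositions and the Dau–Milenkovic–Puleo conjecture on clique covers. We give short proofs of both theorems. Each rests on one explicit random clique. We use no regularity lemma, removal lemma, symmetrization, linear programming duality or external stability theorem.

## 1. Introduction

A *clique decomposition* of a graph $G$ is a partition of its edges into cliques. A clique $K$ has *cost* $|K|-1$, and $\pi(G)$ is the least total cost of a clique decomposition. Let $\mathcal E_n$ be the class of $n$-vertex graphs having an independent set of size $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$ that is completely joined to all other vertices.

**Theorem 1.** *For all sufficiently large $n$, every $n$-vertex graph $G$ satisfies $\pi(G)\le\lfloor n^2/4\rfloor$, with equality if and only if $G\in\mathcal E_n$.*

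Let $\mathrm{cc}_t(G)$ be the least number of cliques of $G$ such that every $t$-clique is contained in one of them. The balanced complete $t$-partite graph $T_{n,t}$ has
$$\mathrm{cc}_t(T_{n,t})=b_t(n):=\prod_{j=0}^{t-1}\left\lfloor\frac{n+j}{t}\right\rfloor .$$

**Theorem 2.** *For every $t\ge2$ and all $n\ge n_0(t)$, every $n$-vertex graph $G$ satisfies $\mathrm{cc}_t(G)\le b_t(n)$, with equality if and only if $G\cong T_{n,t}$.*

### Previous work

Erdős conjectured the bound in Theorem 1 for all $n$, and Győri and Keszegh [7] proved it for $K_4$-free graphs. Theorem 2 is known for all $n\ge t$ when $t=2$ (Erdős, Goodman and Pósa [6]), $t=3$ (Dau, Milenkovic and Puleo [5], who conjectured the general case) and $t=4$ (Chen, He and Xie [4]). Balogh, He, Krueger, Nguyen and Wigal [3] proved fractional versions of both conjectures. They deduced asymptotic versions using the regularity lemma and the nibble.

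Theorems 1 and 2 are the two main theorems of Zhang [13], whose proofs are, to our knowledge, the only previous ones. For Theorem 1, Zhang uses duality, Edmonds' forest polytope, a weighted Mantel stability theorem, the regularity-based rounding of [3], and Kahn's list-colouring theorem. For Theorem 2, he uses regularity, random symmetrization, the removal lemma, the Ma–Qiu stability theorem, and a matching argument for graphs close to $T_{n,t}$.

### What is new

We prove the same two statements by shorter arguments. Like [13], we do not settle the conjectures for small $n$.

- For covers, we delete a single $(t+1)$-clique and compute one moment of a random clique. No structural description of $G$ is needed (Section 3).
- For decompositions, Shearer's distribution from the theory of the local lemma gives an explicit fractional decomposition of cost $\beta(n-\beta)$, for a real number $\beta$. The structure we need is read off from its weights (Section 4).
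- Both fractional solutions automatically have small codegrees, so they can be rounded without regularity.
- A minimum-degree reduction simplifies the exact decomposition. Its cost bound is precise enough that the equality case follows by deleting one $K_4$ and applying the bound again (Section 5).

The construction in Section 5 keeps Zhang's outline: Hall matchings at exceptional vertices, and an edge-colouring of the dense side. We prove everything we need about it.

### Results used

Besides Hall's theorem, we use only two classical results.

**Zykov's theorem** [14]. *A $K_{t+1}$-free graph on $n\ge t$ vertices has at most $b_t(n)$ cliques of size $t$, with equality only for $T_{n,t}$.*

**Pippenger–Spencer theorem** [10]; see also [8]. *If a hypergraph has edges of bounded size, degrees at most $\Delta$ and codegrees $o(\Delta)$, where $\Delta\to\infty$, then its edges can be partitioned into $(1+o(1))\Delta$ matchings.*

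Repeated edges are allowed. This form reduces to the one for simple, uniform, regular hypergraphs in the standard way. First pad every edge with private vertices to a common size $r$. Then repeatedly take $r$ disjoint copies and join the copies of each vertex of deficient degree by a new edge.

### Notation

We write $V=V(G)$ and $n=|V|$. Cliques are vertex sets, and $\varnothing$ is a clique. The number of $j$-cliques of $G$ is $\kappa_j$. The set of common neighbours of $S$ is $N(S)$, with $N(\varnothing)=V$. We put $\deg_U(v)=|N(v)\cap U|$, and $e(U)$ and $e(U,U')$ count edges inside and between sets.

We argue by contradiction along a sequence of graphs with $n\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices and cliques. We pass to subsequences freely, so a nonnegative quantity may be assumed to be either $o(f)$ or $\Omega(f)$.

## 2. Three general lemmas

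For either theorem, the *excess* of a graph is its parameter minus the claimed bound. A *counterexample* has positive excess, or has excess zero without being one of the stated extremal graphs. It is *critical* if no deletion of at most $t+1$ vertices increases the excess. For Theorem 1 we take $t=2$.

The first lemma is a form of progressive induction [12].

**Lemma 3.** *If there are arbitrarily large counterexamples, then there are arbitrarily large critical ones.*

*Proof.* Start with a counterexample on $n$ vertices. Delete at most $t+1$ vertices at a time for as long as this increases the excess, which is an integer. We end with a critical counterexample on $n'$ vertices with excess at least $(n-n')/(t+1)$. Its excess is also at most $(n')^t$, so $n'\to\infty$ with $n$. ∎

Let $w$ be a nonnegative weighting of the cliques of size at least $t$, and put $w[S]=\sum_{K\supseteq S}w(K)$. Call $w$ *spread* if $w[S]=O(1/n)$ for every $(t+1)$-clique $S$.

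**Lemma 4 (rounding).** *Let $w$ be spread.*

*(a) If $w[S]\ge1$ for every $t$-clique $S$, then $\mathrm{cc}_t(G)\le\sum_K w(K)+o(n^t)$.*

*(b) If $t=2$ and $w[S]=1$ for every edge $S$, then $\pi(G)\le\sum_K w(K)(|K|-1)+o(n^2)$.*

*Proof.* Put $c(K)=1$ in (a) and $c(K)=|K|-1$ in (b), and let $W=\sum_K w(K)c(K)$.

For each $K$, form a random family $F$ of $t$-subsets of $K$ by including each $S$ independently with probability $1/w[S]$. Split the weight $w(K)$ among the pairs $(K,F)$ according to this distribution. In (b), $F$ is simply the edge set of $K$. For each $t$-clique $S$, the pairs with $S\in F$ now have total weight exactly $1$. Call $|F|-c(K)$ the *gain* of $(K,F)$. The weighted sum of the gains is $\kappa_t-W$.

Fix $r\ge2t$. Discard the pairs with nonpositive gain and those with $|K|>r$. The weighted sum falls by at most
$$\sum_{|K|>r}w(K)\binom{|K|}{t}\le\frac{t+1}{r+1-t}\sum_Kw(K)\binom{|K|}{t+1}=\frac{t+1}{r+1-t}\sum_{|S|=t+1}w[S]=O(n^t/r).$$

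Take $\Delta$ very large in terms of $n$. Form a hypergraph on the $t$-cliques of $G$ in which each remaining pair $(K,F)$ of weight $\omega$ contributes $\lfloor\Delta\omega\rfloor$ copies of $F$. Its degrees are at most $\Delta$. Its codegrees are $O(\Delta/n)$, because two distinct $t$-sets span at least $t+1$ vertices. By the Pippenger–Spencer theorem and averaging, some matching has total gain at least $\kappa_t-W-O(n^t/r)-o(n^t)$.

Use the cliques $K$ of this matching, and take each $t$-clique missed by the matching on its own, at cost $1$. This gives a cover in (a) and a decomposition in (b). Its cost is $\kappa_t$ minus the gain, hence at most $W+O(n^t/r)+o(n^t)$. Since $r$ is arbitrary, the lemma follows. ∎

**Lemma 5.** *Let $I$ be a random subset of $V$ such that, for each fixed $j$, every $j$-set $S$ has $\Pr(S\subseteq I)=O(n^{-j})$. If $\mathbb E|I|\le t+o(1)$ and $\Pr(|I|<t)=o(1)$, then $\mathbb E\binom{|I|}{j}\to\binom tj$ for each fixed $j$.*

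*Proof.* Put $Y=|I|$. Then
$$\Pr(Y\ne t)\le\mathbb E|Y-t|\le\mathbb E(Y-t)+2t\Pr(Y<t)\le o(1).$$
The first hypothesis bounds each $\mathbb E\binom Yj$, and hence each moment of $Y$. By Cauchy–Schwarz, the event $Y\neq t$ contributes $o(1)$ to $\mathbb E\binom Yj$. ∎

## 3. Proof of Theorem 2

We use induction on $t$, starting from the trivial bound $\mathrm{cc}_1(G)\le n=b_1(n)$. Suppose the theorem fails for $t$. By Lemma 3, let $G$ run through critical counterexamples with $n\to\infty$. Put $m=\lceil n/t\rceil$.

**Deleting a vertex.** For every vertex $v$,
$$\mathrm{cc}_t(G)\le \mathrm{cc}_t(G-v)+\mathrm{cc}_{t-1}(G[N(v)]).$$
Suppose $\deg(v)<n-m$. Pad $G[N(v)]$ with isolated vertices to order $n-m-1$. By induction, the last term is at most
$$b_{t-1}(n-m-1)<b_{t-1}(n-m)=b_t(n)-b_t(n-1).$$
This contradicts criticality. So every degree is at least $n-m$.

**Deleting a clique.** Since $\mathrm{cc}_t(G)\le\kappa_t$, Zykov's theorem shows that $G$ contains a $(t+1)$-clique $Q$. We use an idea of Lovász [9]. Every $t$-clique meeting $Q$ is contained in a clique $S\cup(Q\cap N(S))$, where $S$ is a clique of $G-Q$ with $|S|\le t-1$. Together with criticality, this gives
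$$\kappa_{t-1}+O(n^{t-2})\ge\mathrm{cc}_t(G)-\mathrm{cc}_t(G-Q)\ge b_t(n)-b_t(n-t-1).$$
The right side is a sum of $t+1$ increments of $b_t$, each equal to $(1+o(1))m^{t-1}$. Hence
$$\kappa_{t-1}\ge(t+1-o(1))\,m^{t-1}.\tag{1}$$

**A random clique.** We use the random order from the standard proof of the Caro–Wei bound [2]; compare also [1]. The set $V\setminus N(v)$ contains $v$ and has at most $m$ elements. Enlarge it with dummy elements to a set $M_v$ of size exactly $m$. Order all vertices and dummies uniformly at random, and let
$$I=\{v\in V: v\text{ comes first in }M_v\}.$$
Nonadjacent vertices lie in each other's sets, so $I$ is a clique. Also $\mathbb E|I|=n/m\le t$. We claim that every $j$-clique $S$ satisfies
$$m^{-j}\le\Pr(S\subseteq I)\le j!\,m^{-j}.\tag{2}$$

Enumerate $S$ as $v_1,\dots,v_j$ and put $U_i=M_{v_1}\cup\dots\cup M_{v_i}$. Consider the event that $S\subseteq I$ and the vertices of $S$ appear in the order $v_j,\dots,v_1$. It says exactly that each $v_i$ comes first in $U_i$. As $v_i\notin U_{i-1}$, the $i$th condition is independent of the relative order of $U_{i-1}$. So the event has probability $\prod_i|U_i|^{-1}$. Since $m\le|U_i|\le im$, summing over the $j!$ enumerations proves (2).

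By (2), the weighting $w(K)=m^t\Pr(I=K)$, for $|K|\ge t$, is spread and satisfies the hypothesis of Lemma 4(a). Therefore
$$(1-o(1))m^t=b_t(n)\le\mathrm{cc}_t(G)\le m^t\Pr(|I|\ge t)+o(n^t),$$
so $\Pr(|I|<t)=o(1)$. Now (2) and Lemma 5 give
$$\frac{\kappa_{t-1}}{m^{t-1}}\le\mathbb E\binom{|I|}{t-1}=t+o(1),$$
contradicting (1). ∎

## 4. Theorem 1: finding a sparse half

If $G\in\mathcal E_n$, then $\lfloor n^2/4\rfloor$ edges leave its independent set, and a clique $K$ contains at most $|K|-1$ of them. So $\pi(G)\ge\lfloor n^2/4\rfloor$. It remains to rule out large counterexamples.

From now on, let $G$ run through critical counterexamples to Theorem 1. We have $\pi(G)\le\pi(G-v)+\deg(v)$ and $\lfloor n^2/4\rfloor-\lfloor (n-1)^2/4\rfloor=\lfloor n/2\rfloor$. Criticality therefore gives
$$\deg(v)\ge\lfloor n/2\rfloor\quad\text{for all }v.\tag{3}$$

**Lemma 6.** *Along a subsequence, there is a set $A$ of $\lfloor n/2\rfloor$ vertices with $e(A)=o(n^2)$.*

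*Proof.* If $\kappa_3=o(n^3)$, then some neighbourhood spans $o(n^2)$ edges, and we are done by (3). So assume $\kappa_3=\Omega(n^3)$.

**Shearer's distribution** [11]. For $U\subseteq V$, put
$$Z(U)=\sum_{\text{cliques }K\subseteq U}(-x)^{|K|},$$
where $x$ is the largest number in $(0,5/n]$ for which all the values $Z(U)$ are nonnegative. For $u\notin U$ we have
$$Z(U\cup\{u\})=Z(U)-xZ(U\cap N(u)).\tag{4}$$
Thus $Z$ is nonincreasing under inclusion, $0\le Z\le1$, and adding a vertex lowers $Z$ by at most $x$.

For every clique $S$, with $K$ and $L$ ranging over cliques,
$$\sum_{K\supseteq S}x^{|K|}Z(N(K))=\sum_{L\supseteq S}x^{|L|}\sum_{S\subseteq K\subseteq L}(-1)^{|L|-|K|}=x^{|S|}.$$
Taking $S=\varnothing$ shows that $\Pr(I=K)=x^{|K|}Z(N(K))$ defines a random clique $I$. The identity then says that $\Pr(S\subseteq I)=x^{|S|}$ for every clique $S$.

**A fractional decomposition.** Put $w(K)=x^{-2}\Pr(I=K)$ for $|K|\ge2$. This weighting is spread, and $w[S]=1$ for every edge $S$. Its cost is
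$$W=x^{-2}\bigl(\mathbb E|I|-1+\Pr(I=\varnothing)\bigr)=x^{-2}\bigl(nx-1+Z(V)\bigr)\le n/x.$$
Lemma 4(b) gives $W\ge n^2/4-o(n^2)$, so $x<5/n$. By the maximality of $x$, some $Z(U)$ vanishes, and hence $Z(V)=0$. Consequently
$$W=\frac1x\Bigl(n-\frac1x\Bigr)\le\frac{n^2}4,$$
and the lower bound on $W$ forces $x=(2+o(1))/n$.

Write $z_v=Z(N(v))$ and $\sigma=x\sum_vz_v$. Since $I$ is never empty, $\sigma=\Pr(|I|<2)$. If $\sigma=o(1)$, then Lemma 5 with $t=2$ gives $x^3\kappa_3=\mathbb E\binom{|I|}3\to0$, contrary to our assumption. So we may assume $\sigma=\Omega(1)$.

Given $U\subseteq V$, add the other vertices one at a time. By (4), monotonicity and $Z(V)=0$,
$$x\sum_{u\notin U}z_u\ \le\ Z(U)\ \le\ x\sum_{u\notin U}Z(U\cap N(u)).\tag{5}$$
In particular,
$$x\sum_{u\notin N(v)}z_u\le z_v\quad\text{for all }v.\tag{6}$$

**Trading three edges for a triangle.** For a triangle $T$, let $\mu(T)$ be the median of the three values $z_v$, $v\in T$. Each edge $uv$ of $T$ has
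$$w(uv)=Z(N(u)\cap N(v))\ge\max\{z_u,z_v\}\ge\mu(T).$$
For every $T$, add $\mu(T)/n$ to $w(T)$ and subtract it from the weight of each edge of $T$. An edge lies in fewer than $n$ triangles, so the weights stay nonnegative, and Lemma 4(b) still applies. The cost has dropped from $W\le n^2/4$ by $\sum_T\mu(T)/n$. Therefore
$$\sum_T\mu(T)=o(n^3).$$

At least half of the $\Omega(n^3)$ triangles thus have $\mu(T)\le\eta$, for some $\eta=o(1)$. So $\Omega(n)$ vertices $s$ have $z_s\le\eta$. For such an $s$, split the edges according to whether they lie inside $N(s)$. Using (6), and $z_uz_v\le\mu(T)$ for each edge $uv$ of $T$, we get
$$\sum_{uv\in E(G)}z_uz_v\le\sum_{T\ni s}\mu(T)+n\sum_{u\notin N(s)}z_u\le\sum_{T\ni s}\mu(T)+\frac{n\eta}{x}.$$
Averaging over these vertices $s$ gives
$$\sum_{uv\in E(G)}z_uz_v=o(n^2).\tag{7}$$

**The sparse set.** Let $A=\{v:z_v\ge\sigma/2\}$ and $B=V\setminus A$. By (7), $e(A)=o(n^2)$. We show that $A$ is large.

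For $v\in B$, (6) gives $x\sum_{u\in N(v)}z_u\ge\sigma-z_v\ge\sigma/2$. Multiply by $z_v$, sum over $B$ and use (7). This yields $\sum_{v\in B}z_v=o(n)$. By (6) again, $v$ has at most $2z_v/(x\sigma)$ non-neighbours in $A$. So only $o(n^2)$ pairs between $A$ and $B$ are non-edges. Now (5) gives
$$\sigma-o(1)\le Z(B)\le x\sum_{a\in A}\bigl(Z(B)+x|B\setminus N(a)|\bigr)=x|A|\,Z(B)+o(1).$$
Dividing by $Z(B)=\Omega(1)$ gives $x|A|\ge1-o(1)$, that is, $|A|\ge n/2-o(n)$. Add $o(n)$ vertices to $A$, or pass to a subset, to make its size $\lfloor n/2\rfloor$. ∎

## 5. Theorem 1: the exact bound and equality

Call a partition $V=C\cup D\cup R$ *good* if the following hold for some integer $k$ with $\sqrt n\le k=o(n)$. A *missing pair* is a non-edge between $C$ and $D$.

- **(G1)** $|C|$ and $|D|$ are $n/2+o(k)$. Hence $|R|=o(k)$.
- **(G2)** There are $o(k^2)$ missing pairs, and each vertex lies in $O(k)$ of them.
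- **(G3)** Each vertex of $R$ has degree at least $n/2-o(k)$, and has at least $k-o(k)$ neighbours in each of $C$ and $D$.
- **(G4)** $G[C]$ has maximum degree $O(k)$. Either the same holds for $G[D]$, or $e(D)=\Omega(n^2)$.

A good partition stays good when a bounded number of edges is deleted.

**Lemma 7.** *Along a subsequence, $G$ has a good partition.*

*Proof.* Take $A$ from Lemma 6 and put $B=V\setminus A$. By (3), each $a\in A$ has at most $\deg_A(a)+1$ non-neighbours in $B$. So there are at most $2e(A)+n$ non-edges between $A$ and $B$.

We may assume that $e(B)=o(n^2)$ (the *sparse case*) or $e(B)=\Omega(n^2)$ (the *dense case*). Choose $k=o(n)$ so large that $e(A)+n=o(k^2)$, and in the sparse case also $e(B)=o(k^2)$. Put
$$C=\{v:\deg_A(v)\le k\},\qquad D=\begin{cases}\{v:\deg_B(v)\le k\}&\text{in the sparse case,}\\ \{v:\deg_A(v)\ge|A|-k\}&\text{in the dense case,}\end{cases}$$
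and let $R$ consist of the other vertices. In both cases, (3) shows that:

- vertices of $C$ have at most $k+1$ non-neighbours in $B$;
- vertices of $D$ have at most $k$ non-neighbours in $A$, so $C\cap D=\varnothing$;
- vertices of $R$ have more than $k$ neighbours in each of $A$ and $B$.

Counting edges or non-edges gives $|A\setminus C|+|B\setminus D|=o(k^2)/k=o(k)$. So $C$ and $D$ differ from $A$ and $B$ in $o(k)$ vertices. This gives (G1), (G3), (G4) and the second half of (G2). The $o(k)$ vertices that changed sides lie in $o(k^2)$ missing pairs, which gives the first half of (G2). ∎

**Lemma 8.** *Any graph $G$ with a good partition satisfies, for large $n$,*
$$\pi(G)\le e(C,D)+\sum_{v\in R}\max\Bigl\{\deg_C(v),\ \deg_D(v),\ \frac n2-\frac k4\Bigr\}.\tag{8}$$

*Proof.* We remove the edges of one clique at a time, and all degrees refer to the current graph. Put
$$h(v)=\max\{\deg_C(v),\deg_D(v)\},\qquad\Phi=e(C,D)+\sum_{v\in R}h(v).$$
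For each $v\in R$ with $h(v)\le n/2-k/2$, first remove its edges inside $R$ as $2$-cliques. This costs at most $|R|\le k/4$ for each such $v$, while its term in (8) exceeds $h(v)$ by at least $k/4$. It therefore suffices to decompose the rest of $G$ at cost $\Phi$. Call a clique *fair* if its removal lowers $\Phi$ by exactly its cost. We use only fair cliques.

**Step 1: edges inside $R$.** We use one clique for each remaining edge $uv$ inside $R$. Throughout this step, a vertex of $R$ loses only $O(|R|)=o(k)$ neighbours, and at most $|R|^2=o(k^2)$ new missing pairs arise. In particular, $h(u),h(v)\ge n/2-k/2-o(k)$.

Suppose $u$ and $v$ have at least $k/4$ common neighbours in each of $C$ and $D$. There are only $o(k^2)$ missing pairs, so some edge $cd$ joins these two common neighbourhoods. The clique $uvcd$ is fair, since it lowers each of $e(C,D)$, $h(u)$ and $h(v)$ by one.

Otherwise, say they have fewer than $k/4$ common neighbours in $C$; the other case is symmetric. By (G3),
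$$\deg_C(u)\le|C|-\deg_C(v)+k/4\le n/2-3k/4+o(k)<h(u).$$
So $h(u)=\deg_D(u)>\deg_C(u)$, and likewise for $v$. Both vertices are adjacent to all but $O(k)$ vertices of $D$, so they have a common neighbour $d\in D$. The triangle $uvd$ is fair, since it lowers each of $h(u)$ and $h(v)$ by one.

**Step 2: edges leaving $R$.** In Steps 1 and 2, a clique through a vertex of $C\cup D$ uses at least one of that vertex's edges to $R$, and at most one $C$–$D$ edge. So at all times in these steps, each vertex lies in at most $\ell=O(k)+|R|=O(k)$ missing pairs.

Treat the vertices $v\in R$ in turn. Let $X$ and $Y$ be the sets $N(v)\cap C$ and $N(v)\cap D$, named so that $|X|\le|Y|$. Then $|Y|\ge n/5\ge2\ell$. Any nonempty subset of $X$ has at least $|Y|-\ell\ge\ell$ neighbours in $Y$, and any subset of size greater than $\ell$ has all of $Y$ as neighbours. By Hall's theorem, $X$ can be matched into $Y$.

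Remove the triangles formed by $v$ and the matching edges. The remaining edges at $v$ all go to one side, and we remove them as $2$-cliques. All these cliques are fair.

Now $\Phi=e(C,D)$. From here on, any clique with exactly one vertex in $C$, or exactly one in $D$, is fair.

**Step 3: edges inside $C$.** Treat the $O(kn)$ edges $cc'$ inside $C$ in turn. Remove a triangle $cc'd$, where $d\in D$ is a current common neighbour that has been used least often in this step. By (G4), each vertex of $C$ loses only $O(k)$ edges, so there are always at least $n/3$ candidates for $d$. Hence each $d$ is used at most $O(kn)/(n/3)+1=O(k)$ times. Every vertex still lies in $O(k)$ missing pairs.

**Step 4: edges inside $D$.** We first partition these edges into *pieces*, each an edge or a triangle, so that every vertex lies in at most $|D|-\varepsilon n$ pieces, for some small constant $\varepsilon>0$.

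If $G[D]$ has maximum degree $O(k)$, use single edges. Otherwise choose $\varepsilon$ with $e(D)\ge6\varepsilon n^2$. While some vertex $v$ has more than $|D|-2\varepsilon n$ unassigned edges inside $D$, make a triangle of unassigned edges through $v$ into a piece.

Such a triangle always exists. Each vertex plays the role of $v$ at most $\varepsilon n+1$ times, so at most $3\varepsilon n^2$ edges are ever assigned. At most $2\varepsilon n^2$ further edges of $G[D]$ have an end that is not joined to $v$ by an unassigned edge. Any other edge completes the triangle.

When the process stops, make each unassigned edge a piece. A vertex with $f\le|D|-2\varepsilon n$ such edges lies in at most $f+(|D|-f)/2\le|D|-\varepsilon n$ pieces, as required.

Next we colour each piece with a vertex of $C$ adjacent to all of it, so that intersecting pieces get different colours. Any two vertices lie in at most one piece. So the Pippenger–Spencer theorem partitions the pieces into $s\le|C|-\varepsilon n/2$ matchings. Assign $s$ fixed vertices of $C$ to these matchings by a uniformly random bijection. Call a piece *bad* if its colour is not adjacent to all of it.

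Each piece has at most $\lambda$ unsuitable colours, for some integer $\lambda$ with $k\le\lambda=O(k)$. The pieces through a given vertex lie in distinct matchings. With $j=3\lambda$, the probability that at least $j$ of them are bad is zero if $j>s$, and is otherwise at most
$$\binom sj\frac{\lambda^j}{s(s-1)\cdots(s-j+1)}=\frac{\lambda^j}{j!}\le\Bigl(\frac{\mathrm e}{3}\Bigr)^{3\lambda}=o(1/n).$$
Fix a bijection for which every vertex lies in fewer than $3\lambda$ bad pieces. Recolour the bad pieces greedily with the unused vertices of $C$. There are at least $\varepsilon n/2$ of these, and at most $9\lambda+\lambda=o(n)$ are excluded for any one piece.

Each piece together with its colour is a fair clique. These cliques are edge-disjoint, because intersecting pieces have different colours. Remove them, and finish by taking the remaining $C$–$D$ edges as $2$-cliques. ∎

**Proof of Theorem 1.** Take a good partition of our critical counterexample $G$. The bound (8) is symmetric in $C$ and $D$, so write $\{P,Q\}=\{C,D\}$ with $|P|\ge|Q|$. By (G1), $n/2-k/4\le|P|-2$. Hence (8) gives
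$$\pi(G)\le|P||Q|+|P||R|=|P|(n-|P|)\le\lfloor n^2/4\rfloor .$$
As $G$ is a counterexample, equality holds throughout, including in (8), and $G\notin\mathcal E_n$.

It follows that $|P|\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$, that $P$ is complete to $Q$, and that $\max\{\deg_P(v),\deg_Q(v)\}=|P|$ for every $v\in R$. If $|P|>|Q|$, this makes $P$ complete to $Q\cup R$. If $|P|=|Q|$, then $|R|\le1$, and the same holds after swapping $P$ and $Q$ if necessary. Since $G\notin\mathcal E_n$, neither $P$ nor $Q\cup R$ is independent.

Fix an edge $pp'$ inside $P$. We find a $K_4$ whose removal lowers the right side of (8) by $4$.

- If $Q$ contains an edge $qq'$, take $pp'qq'$. This lowers $e(P,Q)$ by $4$.
- If $Q$ is independent, there is a vertex $v\in R$, and by (G3) it has a neighbour $q\in Q$. We have $\deg_Q(v)<|P|$. Indeed, otherwise $|Q|=|P|$, $R=\{v\}$ and $v$ is complete to $Q$, so the independent set $Q$ shows that $G\in\mathcal E_n$. Take $pp'qv$. This lowers $e(P,Q)$ by $2$, and lowers the term of $v$ from $|P|$ to $|P|-2$.

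The partition stays good after the six edges of this $K_4$ are removed. Applying Lemma 8 to the remaining graph gives
$$\pi(G)\le3+\bigl(\lfloor n^2/4\rfloor-4\bigr)<\lfloor n^2/4\rfloor,$$
a contradiction. ∎
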